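\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Strichartz estimates for variable coefficients\\
by Green's formula on two half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the local in time Strichartz estimates of Robbiano and Zuily for non
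trapping, asymptotically flat Schr\"odinger operators on $\R^n$. The proof also covers long range
metrics and the end point. It rests on a real phase on each of two half-spaces, Green's formula and
the conservation of mass. No transport equation is solved.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

This paper gives a short proof of the Strichartz estimates obtained by Robbiano and Zuily \cite{RZ}
for Schr\"odinger equations with variable coefficients. We start with the hypotheses.

Write $\jb x=(1+|x|^2)^{1/2}$ and $D_j=-i\partial_j$. For $\mu>0$, let $\BB^\mu$ consist of the
smooth functions $a$ on $\R^n$ such that $|\partial^\alpha a(x)|\le C_\alpha\jb x^{-\mu-|\alpha|}$
for all $\alpha$. We consider
\[
P=\sum_{j,k=1}^nD_j\,g^{jk}(x)D_k+\sum_{j=1}^n\big(D_jb_j(x)+b_j(x)D_j\big)+V(x),
\]
where the coefficients are real and the matrix $g=(g^{jk})$ is symmetric. Its principal symbol is
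$p(x,\xi)=g(x)\xi\cdot\xi$. We suppose that, for some $\sigma_0>0$ and $\nu>0$,
\begin{gather}
g^{jk}-\delta_{jk}\in\BB^{\sigma_0},\qquad b_j\in\BB^{1+\sigma_0},\qquad V\in L^\infty(\R^n),
\label{H1}\\
p(x,\xi)\ge\nu|\xi|^2\quad\text{on }\R^n\times\R^n.\label{H2}
\end{gather}
The operator $P$ is then self-adjoint on $H^2(\R^n)$, and the solutions $(x(t),\xi(t))$ of
$\dot x=\partial_\xi p$, $\dot\xi=-\partial_xp$ are global. The non trapping condition is that
\begin{equation}\label{H3}
|x(t)|\to+\infty\ \text{ as }t\to\pm\infty,\quad\text{whenever }\xi(0)\ne0.
\end{equation}

\begin{theorem}\label{main}
Let $n\ge1$ and assume \eqref{H1}, \eqref{H2}, \eqref{H3}. Let $T>0$, and let $2\le q\le\infty$ and
$2\le r<\infty$ satisfy $\frac2q=\frac n2-\frac nr$. There is a constant $C$ such that
\begin{equation}\label{str}
\|e^{-itP}u_0\|_{L^q([-T,T],L^r(\R^n))}\le C\|u_0\|_{L^2(\R^n)},\qquad u_0\in L^2(\R^n).
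\end{equation}
\end{theorem}

The theorem of \cite{RZ} is the case where $g^{jk}-\delta_{jk}\in\BB^{1+\sigma_0}$ and $q>2$. The
extension to long range metrics and to $q=2$ is also known \cite{BT,MMT,M}. Our contribution is the
proof.

For the flat Laplacian, \eqref{str} is due to Strichartz \cite{St}, Ginibre--Velo \cite{GV}, Yajima
\cite{Y} and, at the end point, Keel--Tao \cite{KT}. Staffilani--Tataru \cite{ST} treated compactly
supported perturbations, and Burq--G\'erard--Tzvetkov \cite{BGT} obtained estimates with a loss of
derivatives without any condition on the flow. When the perturbation extends to infinity, the proofs
we know of construct an accurate parametrix near infinity. Robbiano and Zuily use FBI transforms with
a complex phase, and rely on \cite{ST} in a compact region. Hassell--Tao--Wunsch \cite{HTW} work with
the geodesic distance. Tataru \cite{T} builds an outgoing wave packet parametrix, which is applied to
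large perturbations by Marzuola--Metcalfe--Tataru \cite{MMT}. The closest argument to ours, and the
simplest we know of, is that of Bouclet--Tzvetkov \cite{BT}, extended by Mizutani \cite{M}. It
combines a semiclassical functional calculus for $P$, the Isozaki--Kitada parametrix to high order in
outgoing and incoming regions, and a second, short time parametrix in a compact region. Of all this
we keep only the phase of Isozaki and Kitada \cite{IK}, whose construction we include.

Here is the plan of the proof. Standard localizations reduce the problem to a nearly flat metric and
a solution $v$ whose frequencies are close to $e_1=(1,0,\dots,0)$. Such a wave moves in the direction
of increasing $x_1$, and we exploit this three times.

First, the eikonal equation $p(x,\nabla\varphi)=|\xi|^2$ has a nearly linear solution on each of the
half-spaces $\pm x_1>0$. We recover $v$ from its integrals against $e^{-i\varphi}$ over these two
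half-spaces, and Green's formula tells how these integrals evolve. There are two errors: a trace on
$x_1=0$, and a term containing $\dv(g\nabla\varphi)$, which is integrable in $x_1$.

Second, both errors are controlled by the $L^2$ norms of $v$ on the hyperplanes $x_1=c$ of
space-time. Mass crosses these hyperplanes essentially in one direction, so these norms are bounded
by the conservation of mass. This is why no transport equation is needed.

Third, the kernel associated with $\varphi$ decays rapidly outside a cone on which $x_1-y_1$ and
$t-t'$ have the same sign. This single fact gives the $L^2$ bounds at fixed time and on hyperplanes,
and it allows a cut-off in time to be replaced by a cut-off in $x_1$.

Several ideas come from earlier work. The use of local smoothing to absorb localization errors goes
back to \cite{ST}, and Theorem \ref{small} below is a statement of the kind proved in \cite{T}. A
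splitting into two half-spaces adapted to the frequency appears in \cite{RZ}. Smoothing estimates on
hyperplanes are those of Kenig--Ponce--Vega \cite{KPV} and Ionescu--Kenig \cite{IoK}.
Planchon--Vega \cite{PV} derive such estimates by integration by parts, and Burq--Planchon \cite{BP}
deduce Strichartz estimates from them in dimension one. For the flat Laplacian, the exchange of the
two cut-offs is in Bejenaru--Ionescu--Kenig--Tataru \cite[Lemma 7.5]{BIKT}.

Section \ref{s2} contains the reductions, Section \ref{s3} the phase and Section \ref{s4} the kernel
estimates. The proof is completed in Section \ref{s5}.

\section{Preliminaries and reduction to a small perturbation at unit frequency}\label{s2}

Throughout the paper $(q,r)$ is as in Theorem \ref{main}, and
\[
\sigma=\frac{\sigma_0}2,\qquad s=\frac{1+\sigma}2,\qquad N=n+3,\qquad I=[0,T].
\]
We write $L^qL^r$ for $L^q(I,L^r(\R^n))$, and similarly for other spaces. We set $x=(x_1,x')$, the
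variable $x'$ being absent if $n=1$, and
\[
\Delta_g=\sum_{j,k}\partial_jg^{jk}\partial_k,\qquad L_g=i\partial_t+\Delta_g .
\]

\subsection{Results used without proof}

Let $H^m_\mu$ be the space with norm $\|\jb x^\mu\jb D^mu\|_{L^2}$. Let $\Psi^{m,\mu}$ be the class of
pseudo-differential operators whose symbols satisfy
$|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\jb x^{\mu-|\alpha|}\jb\xi^{m-|\beta|}$.
An operator of $\Psi^{m,\mu}$ maps $H^{m'}_{\mu'}$ to $H^{m'-m}_{\mu'-\mu}$, and its commutator with
an operator of $\Psi^{m',\mu'}$ belongs to $\Psi^{m+m'-1,\mu+\mu'-1}$. The bounds are uniform on
bounded sets of symbols \cite[Sections 18.5 and 18.6]{H}.

Apart from this calculus and the Littlewood--Paley inequality, we quote two theorems, both of which
are also quoted in \cite{RZ}. The first is the only point at which \eqref{H3} is used. Its long range
form is recalled in \cite[Section 1]{M}.

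\begin{theorem}[Doi \cite{D}]\label{doi}
Assume \eqref{H1}, \eqref{H2}, \eqref{H3} and $V=0$. For $T>0$ and $\mu>\frac12$ one has
$\|e^{-itP}u_0\|_{L^2H^{1/2}_{-\mu}}\le C\|u_0\|_{L^2}$.
\end{theorem}

\begin{theorem}[Keel--Tao \cite{KT}]\label{kt}
Let $U(t)$, $t\in\R$, be operators on $L^2(\R^n)$ such that $\|U(t)\|_{L^2\to L^2}\le C_0$ and
$\|U(t)U(t')^*\|_{L^1\to L^\infty}\le C_0|t-t'|^{-n/2}$. Then
$\|U(t)f\|_{L^q(\R,L^r)}\le C\|f\|_{L^2}$, where $C$ depends only on $C_0$, $n$ and $q$.
\end{theorem}

\subsection{Reduction to a small perturbation}

\begin{definition}
A real symmetric matrix function $g$ is \emph{$\eps$-flat} if the entries of $g-\Id$ belong to
$\BB^\sigma$ and
\[
|\nabla^k(g-\Id)(x)|\le\eps\jb x^{-\sigma-k},\qquad 0\le k\le N+2.
\]
It is \emph{$\eps$-flat at scale $\lambda>0$} if $x\mapsto g(\lambda x)$ is $\eps$-flat.
\end{definition}

We use the Euclidean norm on tensors, so that this notion is invariant under orthogonal changes of
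coordinates.

\begin{theorem}\label{small}
There is $\eps>0$, depending only on $n$ and $\sigma$, such that for every $\eps$-flat $g$, every
$T>0$ and every $w\in C^1(I,L^2)$,
\begin{equation}\label{small1}
\|w\|_{L^qL^r}\le C\Big(\|w\|_{L^\infty L^2}+\|w\|_{L^2H^{1/2}_{-s}}+\|L_gw\|_{L^2H^{-1/2}_s}\Big),
\end{equation}
with $C$ independent of $w$.
\end{theorem}

\begin{proof}[Theorem \ref{small} implies Theorem \ref{main}]
By the group property we may work on $I$ instead of $[-T,T]$. If \eqref{str} holds for $P-V$, then
Duhamel's formula and Minkowski's inequality give it for $P$, with constant
$C(1+T\|V\|_{L^\infty})$. So we take $V=0$ and, by density, $u_0\in H^2$. Put $u=e^{-itP}u_0$.

Let $\chi$ be smooth, and constant outside a compact set. Then
\[
L_g(\chi u)=Qu,\qquad Q=[\Delta_g,\chi]+\chi\sum_j(D_jb_j+b_jD_j)\in\Psi^{1,-2s}.
\]
Since $Q$ maps $H^{1/2}_{-s}$ to $H^{-1/2}_s$, Theorem \ref{doi} shows that for $w=\chi u$ the three
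norms on the right of \eqref{small1} are at most $C\|u_0\|_{L^2}$. Moreover $L_g(\chi u)$ is unchanged
if $g$ is modified away from $\supp\chi$. Hence
\begin{equation}\label{chi}
\|\chi u\|_{L^qL^r}\le C\|u_0\|_{L^2}
\end{equation}
as soon as $g$ agrees near $\supp\chi$ with an $\eps$-flat matrix, possibly after an affine change of
the variable $x$ and a dilation of $t$. Indeed such changes replace all these norms by equivalent
ones.

Fix $\theta\in C_0^\infty(\{|x|<2\})$, real and equal to $1$ for $|x|\le1$. Since $\sigma_0=2\sigma$,
the matrix $\Id+(1-\theta(x/R))(g-\Id)$ is $\eps$-flat for $R$ large. This gives \eqref{chi} when
$\supp\chi\subset\{|x|>2R\}$.

Next let $x_0\in\R^n$ and $A=g(x_0)^{1/2}$. In the variables $x=x_0+\rho Ay$, $t=\rho^2t'$, the
operator $L_g$ becomes $\rho^{-2}L_G$ with $G(y)=A^{-1}g(x_0+\rho Ay)A^{-1}$. As $G(0)=\Id$, the matrix
$\Id+\theta(y)(G-\Id)$ is $\eps$-flat for $\rho$ small. This gives \eqref{chi} when $\chi$ is supported
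in a small neighborhood of $x_0$. Finitely many such neighborhoods cover $\{|x|\le2R\}$, and a
partition of unity yields \eqref{str}.
\end{proof}

\subsection{Reduction to unit frequency}

For a function $v$ on $I\times\R^n$ we set
\[
\|v\|_{\infty,2}=\sup_{c\in\R}\|v|_{x_1=c}\|_{L^2(I\times\R^{n-1})},\qquad
\|v\|_{1,2}=\int_\R\|v|_{x_1=c}\|_{L^2(I\times\R^{n-1})}\,dc .
\]
The next proposition is the core of the paper.

\begin{proposition}\label{core}
There are $\eps>0$ and $0<\delta\le\frac18$, depending only on $n$ and $\sigma$, with the following
property. Let $g$ be $\eps$-flat at some scale $\lambda$. Let $v\in C^1(I,L^2)$ be such that, for
each $t$, the Fourier transform of $v(t)$ is supported in $\{|\xi-e_1|\le\delta\}$. Then
\begin{equation}\label{core1}
\|v\|_{L^qL^r}\le C\big(\|v(0)\|_{L^2}+\|L_gv\|_{1,2}\big),
\end{equation}
where $C$ depends only on $n$, $\sigma$ and $q$. In particular it is independent of $\lambda$ and $T$.
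\end{proposition}

\begin{proof}[Proposition \ref{core} implies Theorem \ref{small}]
Let $g$ be $\eps$-flat. Suppose first that the Fourier transform of $w(t)$ is supported in
$\{|\xi-\xi_0|\le\delta\lambda\}$, where $\lambda=|\xi_0|>0$. We claim that
\begin{equation}\label{freq}
\|w\|_{L^qL^r}\le C\big(\|w(0)\|_{L^2}+\lambda^{-1/2}\|L_gw\|_{L^2H^0_s}\big).
\end{equation}
After an orthogonal change of coordinates we have $\xi_0=\lambda e_1$. Apply \eqref{core1} to the
matrix $g(x/\lambda)$ and the function $v(t,x)=w(t/\lambda^2,x/\lambda)$ on $[0,\lambda^2T]$. The three
norms in \eqref{core1} are equal to $\lambda^{n/2}\|w\|_{L^qL^r}$, $\lambda^{n/2}\|w(0)\|_{L^2}$ and
$\lambda^{(n-1)/2}\|L_gw\|_{1,2}$. Since $s>\frac12$, the Cauchy--Schwarz inequality gives
$\|\cdot\|_{1,2}\le C\|\cdot\|_{L^2H^0_s}$, and \eqref{freq} follows.

For a general $w$, take a dyadic partition $1=\kappa_0(\xi)+\sum_{k\ge0}\kappa(2^{-k}\xi)$ with
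$\kappa_0\in C_0^\infty(\R^n)$ and $\kappa\in C_0^\infty(\R^n\setminus0)$. Split $\kappa$ into finitely
many smooth pieces $\kappa_\ell$, $\ell\ge1$, each supported in a ball
$\{|\xi-\xi_\ell|\le\delta|\xi_\ell|\}$. As $2\le r<\infty$ and $q\ge2$, the inequalities of
Littlewood--Paley, Minkowski and Bernstein give
\[
\|w\|_{L^qL^r}\le C\|w\|_{L^\infty L^2}
+C\sum_{\ell\ge1}\Big(\sum_{k\ge0}\|\kappa_\ell(2^{-k}D)w\|_{L^qL^r}^2\Big)^{1/2}.
\]
Fix $\ell$, put $\Pi_k=\kappa_\ell(2^{-k}D)$ and apply \eqref{freq} to each $\Pi_kw$. Since
$\sum_k\|\Pi_kw(0)\|_{L^2}^2\le C\|w(0)\|_{L^2}^2$, it remains to show that
\begin{equation}\label{sq}
\sum_k2^{-k}\|L_g\Pi_kw\|^2_{L^2H^0_s}\le C\Big(\|L_gw\|_{L^2H^{-1/2}_s}+\|w\|_{L^2H^{1/2}_{-s}}\Big)^2 .
\end{equation}
The finite sums $M=\sum_k\pm2^{-k/2}\Pi_k$, with arbitrary signs, form a bounded set in
$\Psi^{-1/2,0}$. So the commutators $[\Delta_g,M]=[\Delta_g-\Delta,M]$ form a bounded set in
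$\Psi^{1/2,-2s}$. From $L_gMw=ML_gw+[\Delta_g,M]w$ we see that $\|L_gMw\|_{L^2H^0_s}^2$ is at most the
right side of \eqref{sq}. Averaging over the signs removes the cross terms and gives \eqref{sq}.
\end{proof}

The rest of the paper proves Proposition \ref{core}. From now on $g$ is $\eps$-flat at scale
$\lambda$, and $\eps$ is small in terms of $n$ and $\sigma$. Constants depend only on $n$ and $\sigma$,
and also on $q$ in estimates of $L^qL^r$ norms.

\section{The flow and the phase equation on a half-space}\label{s3}

\subsection{Statement}

Let $B=\{\xi:|\xi-e_1|<\frac14\}$ and $\Omega_\pm=\{x:\pm x_1\ge0\}$.

\begin{proposition}\label{phase}
There are real continuous functions $\varphi_\pm$ on $\R^n\times B$, smooth in $\xi$ and smooth on
$\Omega_\pm\times B$, such that for $\xi\in B$ and $|\beta|\le N$,
\begin{align}
&p(x,\nabla_x\varphi_\pm(x,\xi))=|\xi|^2,&&x\in\Omega_\pm,\label{eik}\\
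&\big|\partial_\xi^\beta\big(\varphi_\pm(x,\xi)-\varphi_\pm(y,\xi)-(x-y)\cdot\xi\big)\big|
\le C\eps|x-y|,&&x,y\in\R^n,\label{lip}\\
&|\partial_\xi^\beta\nabla_x^2\varphi_\pm(x,\xi)|\le C\lambda^{-1}\jb{x_1/\lambda}^{-1-\sigma},
&&x\in\Omega_\pm.\label{hess}
\end{align}
\end{proposition}

Since $|\nabla g|\le\lambda^{-1}\jb{x_1/\lambda}^{-1-\sigma}$, it follows that on $\Omega_\pm\times B$
and for $|\beta|\le N$,
\begin{equation}\label{amp}
|\partial_\xi^\beta\nabla_x\varphi_\pm|\le C,\qquad
|\partial_\xi^\beta\Delta_g\varphi_\pm|\le m(x_1),\qquad\text{where }\int_\R m\le C .
\end{equation}

The substitution $\varphi\mapsto\lambda\varphi(x/\lambda,\xi)$ reduces the proposition to $\lambda=1$.
If $\varphi_+$ is the phase for the matrix $g(-x)$, then $-\varphi_+(-x,\xi)$ serves as $\varphi_-$ for
$g$. So in this section we take $\lambda=1$ and construct $\varphi_+$.

\subsection{The flow with prescribed final momentum}

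Let $\CE$ be the space of bounded continuous maps $Z=(W,\Xi):[0,\infty)\to\R^n\times\R^n$, with norm
$\max(\sup|W|,\sup|\Xi|)$. Let $\CE_0$ be its closed ball of center $(e_1,e_1)$ and radius $\frac12$.

\begin{lemma}\label{flow}
For $x_1>-1$ and $\xi\in B$, the problem
\begin{equation}\label{ham}
\dot X=g(X)\Xi,\qquad\dot\Xi=-\tfrac12\partial_xp(X,\Xi),\qquad X(0)=x,\qquad
\lim_{t\to+\infty}\Xi(t)=\xi
\end{equation}
has exactly one solution with $(\dot X,\Xi)\in\CE_0$. It is smooth in $(x,\xi)$, and
$\Phi(x,\xi)=\Xi(0)$ satisfies
\begin{equation}\label{Phi}
|\partial_\xi^\beta(\Phi-\xi)|\le C\eps,\qquad
|\partial_\xi^\beta\nabla_x\Phi|\le C\jb{x_1}^{-1-\sigma},\qquad|\beta|\le N.
\end{equation}
\end{lemma}

\begin{proof}
Let $h=g-\Id$. For $Z=(W,\Xi)\in\CE_0$ put
\[
X(t)=x+\int_0^tW,\qquad J(t)=\frac12\int_t^\infty\partial_xp(X,\Xi)\,dt',\qquad
F(x,Z)=\big(h(X)\Xi+J,\ J\big).
\]
Then \eqref{ham}, with $W=\dot X$, is equivalent to
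\begin{equation}\label{fix}
Z=(\xi,\xi)+F(x,Z).
\end{equation}
Since $X_1(t)\ge x_1+t/2$, we have $\jb{X_1(t)}\ge C^{-1}(\jb{x_1}+t)$. Now differentiate $h(X(t))$ or
$\nabla h(X(t))$. A derivative in $x$ gains a factor $(\jb{x_1}+t)^{-1}$. A derivative in $W$ gains the
same factor and loses a factor $t$, so it is harmless. Also $F$ is polynomial in $\Xi$, and
$\int_0^\infty(\jb{x_1}+t)^{-1-\sigma-j}dt\le C\jb{x_1}^{-\sigma-j}$. Thus $F$ is a smooth map with
values in $\CE$, and
\begin{equation}\label{dF}
\|d_x^jd_Z^kF(x,Z)\|\le C\eps\jb{x_1}^{-\sigma-j},\qquad j+k\le N+1 .
\end{equation}
For $\eps$ small, the right side of \eqref{fix} is therefore a contraction of $\CE_0$ into its interior.
By the implicit function theorem its fixed point $Z(x,\xi)$ is smooth, and
\[
d_\xi Z=(1-d_ZF)^{-1}(\Id,\Id),\qquad d_xZ=(1-d_ZF)^{-1}d_xF .
\]
By induction, the first formula and \eqref{dF} give $\|\partial_\xi^\beta Z\|\le C$ for $|\beta|\le N$.
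Applying $\partial_\xi^\beta$ to \eqref{fix} and to the second formula, we get
$\|\partial_\xi^\beta(Z-(\xi,\xi))\|\le C\eps$ and
$\|\partial_\xi^\beta d_xZ\|\le C\jb{x_1}^{-1-\sigma}$. Evaluation at $t=0$ gives \eqref{Phi}.
\end{proof}

\subsection{Proof of Proposition \ref{phase}}

The symbol $p$ is constant along \eqref{ham}. Letting $t\to\infty$ we find $p(x,\Phi(x,\xi))=|\xi|^2$.

We next show that $\Phi(\cdot,\xi)$ is a gradient. By uniqueness in Lemma \ref{flow}, we have
$\Xi(t)=\Phi(X(t),\xi)$. So $X$ is an integral curve of the vector field $g\Phi$. By \eqref{Phi}, the
Jacobian matrix of this field at $X(t)$ is $O(\jb t^{-1-\sigma})$. Gronwall's lemma shows that
$\partial_xX(t)$ is bounded, and then $\partial_x\Xi=\nabla_x\Phi(X,\xi)\,\partial_xX$ tends to $0$ as
$t\to\infty$. Since the flow is symplectic, the quantity
\[
\partial_{x_j}\Xi\cdot\partial_{x_k}X-\partial_{x_k}\Xi\cdot\partial_{x_j}X
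\]
does not depend on $t$. It tends to $0$ at infinity, and at $t=0$ it equals
$\partial_j\Phi_k-\partial_k\Phi_j$. Hence $\Phi=\xi+\nabla_x\phi$ for $x_1>-1$, where
$\phi(x,\xi)=\int_0^1x\cdot(\Phi(tx,\xi)-\xi)\,dt$. We define, for all $x\in\R^n$,
\[
\varphi_+(x,\xi)=x\cdot\xi+\phi(|x_1|,x',\xi).
\]
On $\Omega_+$ we have $\nabla_x\varphi_+=\Phi$, which gives \eqref{eik} and \eqref{hess}. Finally
\eqref{lip} follows from the first bound in \eqref{Phi}, because $\Omega_+$ is convex and the map
$x\mapsto(|x_1|,x')$ does not increase distances. \qed

\section{The dispersion estimate and sources on a hyperplane}\label{s4}

In this section $\varphi$ is either of the two phases, and we use only \eqref{lip}. We fix a real
$\psi\in C_0^\infty(B)$ equal to $1$ for $|\xi-e_1|\le\frac18$.

\subsection{The kernel}

For $a\in C^N(B)$, $\tau\in\R$ and $x,y\in\R^n$, we set
\[
K[a](\tau,x,y)=(2\pi)^{-n}\int e^{i(\varphi(x,\xi)-\varphi(y,\xi)-\tau|\xi|^2)}\,\psi(\xi)^2a(\xi)\,d\xi .
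\]
The amplitude $a$ may depend on $x$ and $y$ as parameters. We write $z=x-y$ and introduce the cone
\[
\Gamma=\{(\tau,z):|z-2\tau e_1|<|\tau|\}.
\]
On $\Gamma$ we have $|z|<3|\tau|$, and \emph{$\tau$ and $z_1$ are non zero and have the same sign}.

\begin{lemma}\label{kernel}
If $\|a\|_{C^N}\le1$, then
\begin{align}
&|K[a](\tau,x,y)|\le C(1+|\tau|+|z|)^{-n-2},&&(\tau,z)\notin\Gamma,\label{off}\\
&|K[a](\tau,x,y)|\le C|\tau|^{-n/2},&&\tau\ne0,\label{disp}\\
&\Big|K[1](0,x,y)-(2\pi)^{-n}\int e^{iz\cdot\xi}\psi(\xi)^2\,d\xi\Big|\le C\eps\jb z^{-n-1}.\label{near}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{lip} the phase is $\Lambda(\xi)=z\cdot\xi-\tau|\xi|^2+E(\xi)$, with
$\|E\|_{C^N(B)}\le C\eps|z|$.

If $(\tau,z)\notin\Gamma$ and $\xi\in B$, then
$|z-2\tau\xi|\ge\frac12|z-2\tau e_1|\ge\frac18(|\tau|+|z|)$. Hence
$|\nabla\Lambda|\ge\frac1{16}(|\tau|+|z|)$ for $\eps$ small. All derivatives of $\Lambda$ up to order
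$N$ are $O(|\tau|+|z|)$, so $n+2$ integrations by parts give \eqref{off}.

For \eqref{disp} we may now assume $(\tau,z)\in\Gamma$ and $|\tau|\ge1$. We use the variable
$\eta=|\tau|^{1/2}\xi$. Since $|z|<3|\tau|$, the $\eta$-derivatives of $\Lambda$ of orders $2$ to $N$ are
bounded, and $\nabla_\eta^2\Lambda=\pm2\Id+O(\eps)$. Thus $\eta\mapsto\nabla_\eta\Lambda$ is injective
on the ball $|\tau|^{1/2}B$, with Jacobian at least $1$ in absolute value. The operator
$\jb{\nabla_\eta\Lambda}^{-2}(1-i\nabla_\eta\Lambda\cdot\nabla_\eta)$ leaves $e^{i\Lambda}$ unchanged.
Its coefficients, and their derivatives up to order $n+1$, are $O(\jb{\nabla_\eta\Lambda}^{-1})$. After
$n+1$ integrations by parts,
\[
|K[a]|\le C|\tau|^{-n/2}\int_{|\tau|^{1/2}B}\jb{\nabla_\eta\Lambda}^{-n-1}d\eta\le C|\tau|^{-n/2}.
\]

The difference in \eqref{near} equals
$i(2\pi)^{-n}\int_0^1\!\int e^{i(z\cdot\xi+\vartheta E)}\psi^2E\,d\xi\,d\vartheta$. The proof of
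\eqref{off}, with $\tau=0$ and the amplitude $E$, bounds it by $C\eps|z|\jb z^{-n-2}$.
\end{proof}

We define
\[
U(t)f(x)=(2\pi)^{-n/2}\int e^{i\varphi(x,\xi)-it|\xi|^2}\psi(\xi)f(\xi)\,d\xi,\qquad f\in L^2(\R^n).
\]
The kernel of $U(t)U(t')^*$ is $K[1](t-t',x,y)$. As $\Gamma$ does not meet $\{\tau=0\}$, Schur's test
and \eqref{off} show that $U(t)U(t)^*$, and hence $U(t)$, is uniformly bounded on $L^2$. By
\eqref{disp} and Theorem \ref{kt},
\begin{equation}\label{U}
\|U(t)f\|_{L^qL^r}\le C\|f\|_{L^2}.
\end{equation}

\subsection{Sources on a hyperplane}

Let $c\in\R$. Given an amplitude $a(y,\xi)$ and a function $F(t',y)$, both defined at least for
$y_1=c$, we set
\[
\CR_c[a]F(t,x)=\int_0^t\!\int_{y_1=c}K[a(y,\cdot)](t-t',x,y)\,F(t',y)\,dy'\,dt',\qquad t\in I.
\]

\begin{lemma}\label{source}
If $\|a(y,\cdot)\|_{C^N}\le1$ for $y_1=c$, then
$\|\CR_c[a]F\|_{L^qL^r}\le C\|F|_{y_1=c}\|_{L^2(I\times\R^{n-1})}$.
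\end{lemma}

\begin{proof}
Denote the last norm by $\|F\|$. By density we may assume that $F$ has compact support. Put
\[
f(\xi)=(2\pi)^{-n/2}\psi(\xi)\int_0^T\!\int_{y_1=c}e^{-i\varphi(y,\xi)+it'|\xi|^2}a(y,\xi)F(t',y)\,dy'\,dt'.
\]
Then $\|f\|_{L^2}^2$ is the integral of
\[
K\big[\overline{a(x,\cdot)}\,a(y,\cdot)\big](t-t',x,y)\,F(t',y)\,\overline{F(t,x)}
\]
over $t,t'\in I$ and $x_1=y_1=c$. Here $z_1=0$, so \eqref{off} applies, and Schur's test gives
$\|f\|_{L^2}\le C\|F\|$. By \eqref{U}, we have $\|U(t)f\|_{L^qL^r}\le C\|F\|$.

Now $U(t)f$ is given by the same formula as $\CR_c[a]F$, with $\int_0^T$ in place of $\int_0^t$.
Therefore $\CR_c[a]F-\one_{x_1>c}\,U(t)f$ is the integral of $F$ against the kernel
\[
(\one_{\tau>0}-\one_{z_1>0})\,K[a](\tau,x,y),\qquad\tau=t-t',\quad z_1=x_1-c.
\]
This kernel vanishes on $\Gamma$. By \eqref{off} it is bounded everywhere by
$C\jb{x_1-c}^{-1}\jb\tau^{-3/2}\jb{z'}^{1/2-n}$. The first factor is in $L^r(\R)$, and the other two are
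in $L^1\cap L^\infty$ of $\R$ and of $\R^{n-1}$ respectively. Since $q,r\ge2$, Young's inequality in
$x'$ and then in $t$ bounds the $L^qL^r$ norm of the difference by $C\|F\|$.
\end{proof}

\section{Green's formula and the end of the proof}\label{s5}

Let $v$ be as in Proposition \ref{core}, and put $f=L_gv$. Because of its Fourier support, $v$ belongs
to $C^1(I,H^k)$ for every $k$. In particular $\|v\|_{\infty,2}$ and $\|v(t)\|_{L^r}$ are finite.

\subsection{The flux through a hyperplane}

\begin{lemma}\label{flux}
If $\eps$ and $\delta$ are small enough, then
$\|v\|_{\infty,2}+\|\nabla v\|_{\infty,2}\le C\big(\|v(0)\|_{L^2}+\|f\|_{1,2}\big)$.
\end{lemma}

\begin{proof}
Let $\theta\in C_0^\infty(\R^n)$ be equal to $1$ on the unit ball. On $v$, the operator $D-e_1$ acts as
the Fourier multiplier $(\xi-e_1)\theta((\xi-e_1)/\delta)$, whose convolution kernel has $L^1$ norm
$C\delta$. The norm $\|\cdot\|_{\infty,2}$ is invariant under translations in $x$, so
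$\|Dv-e_1v\|_{\infty,2}\le C\delta\|v\|_{\infty,2}$. Hence $\|\nabla v\|_{\infty,2}\le C\|v\|_{\infty,2}$
and, for $\eps$ and $\delta$ small,
\begin{equation}\label{dir}
\Big\|\sum_jg^{1j}D_jv-v\Big\|_{\infty,2}\le\tfrac12\|v\|_{\infty,2}.
\end{equation}
The equation $L_gv=f$ implies
\[
\partial_t|v|^2+2\dv\re(\bar v\,gDv)=2\im(\bar vf).
\]
We integrate over $I\times\{x_1<c\}$ and drop the non negative term at $t=T$. This gives
\[
2\re\int_0^T\!\int_{x_1=c}\bar v\sum_jg^{1j}D_jv\,dx'\,dt\le\|v(0)\|_{L^2}^2+2\|v\|_{\infty,2}\|f\|_{1,2}.
\]
By \eqref{dir}, the left side is at least $2\|v|_{x_1=c}\|_{L^2}^2-\|v\|_{\infty,2}^2$. Taking the
supremum over $c$ we obtain
$\|v\|_{\infty,2}^2\le\|v(0)\|_{L^2}^2+2\|v\|_{\infty,2}\|f\|_{1,2}$, and therefore
$\|v\|_{\infty,2}\le\|v(0)\|_{L^2}+2\|f\|_{1,2}$.
\end{proof}

\subsection{Proof of Proposition \ref{core}}

Let $K_\pm$ and $U_\pm$ be the objects of Section \ref{s4} for the phase $\varphi_\pm$, and set
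\[
v_\pm(t,x)=\int_{\Omega_\pm}K_\pm[1](0,x,y)\,v(t,y)\,dy .
\]
We have $v=\psi(D)^2v=\sum_\pm\psi(D)^2(\one_{\Omega_\pm}v)$. So \eqref{near} and Young's inequality
give $\|v(t)-v_+(t)-v_-(t)\|_{L^r}\le C\eps\|v(t)\|_{L^r}$. For $\eps$ small it follows that
\begin{equation}\label{absorb}
\|v\|_{L^qL^r}\le2\|v_+\|_{L^qL^r}+2\|v_-\|_{L^qL^r}.
\end{equation}

Choose a sign, and omit it from $\varphi$, $K$, $U$ and $\Omega$. Let
$\partial_{\mathbf n}=\mp\sum_jg^{1j}\partial_j$ be the outer conormal derivative on
$\partial\Omega=\{y_1=0\}$. Fix $(t,x)$. For $0\le t'\le t$ and $y\in\Omega$, write
$k[a](t',y)=K[a(y,\cdot)](t-t',x,y)$. The eikonal equation \eqref{eik} gives
\[
(\partial_{t'}+i\Delta_g)\,e^{-i\varphi(y,\xi)+it'|\xi|^2}
=(\Delta_g\varphi)\,e^{-i\varphi(y,\xi)+it'|\xi|^2},
\]
where $\Delta_g$ acts in $y$. Hence
\[
(\partial_{t'}+i\Delta_g)k[1]=k[\Delta_g\varphi],\qquad
\partial_{\mathbf n}k[1]=-ik[\partial_{\mathbf n}\varphi].
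\]
By \eqref{hess}, \eqref{amp} and \eqref{off}, the function $k[1]$, its derivative in $t'$ and its first
two derivatives in $y$ are $O(\jb y^{-n-2})$ on $[0,t]\times\Omega$. We may therefore use Green's
formula on $\Omega$. Since $\partial_{t'}v=i\Delta_gv-if$, it yields
\[
\frac d{dt'}\int_\Omega k[1]\,v\,dy=\int_\Omega\big(k[\Delta_g\varphi]\,v-ik[1]\,f\big)\,dy
+\int_{y_1=0}\big(ik[1]\,\partial_{\mathbf n}v-k[\partial_{\mathbf n}\varphi]\,v\big)\,dy'.
\]
Integrating from $t'=0$ to $t'=t$, we arrive at the exact identity
\begin{equation}\label{rep}
v_\pm=U(t)U(0)^*\big(\one_\Omega v(0)\big)
+\int_{\pm c>0}\big(\CR_c[\Delta_g\varphi]v-i\CR_c[1]f\big)\,dc
+i\CR_0[1]\partial_{\mathbf n}v-\CR_0[\partial_{\mathbf n}\varphi]v .
\end{equation}
The first term is estimated by \eqref{U} and the $L^2$ bound for $U(0)$. The others are estimated by
Minkowski's inequality in $c$, Lemma \ref{source} and \eqref{amp}. The result is
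\[
\|v_\pm\|_{L^qL^r}\le C\Big(\|v(0)\|_{L^2}+\|m\|_{L^1}\|v\|_{\infty,2}+\|f\|_{1,2}
+\|\nabla v\|_{\infty,2}+\|v\|_{\infty,2}\Big).
\]
By Lemma \ref{flux}, the right side is at most $C(\|v(0)\|_{L^2}+\|f\|_{1,2})$. Together with
\eqref{absorb}, this is \eqref{core1}. Proposition \ref{core} is proved, and with it Theorems
\ref{small} and \ref{main}. \qed

\end{document}
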